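# A short proof of the large deviation asymptotics for sums of censored heavy-tailed random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong and Borovkov found the asymptotics of $\mathbf P(\sum_{i\le n}(\xi_i\wedge M_n)>x)$ for centred i.i.d. variables with a regularly varying right tail. They have one formula for $x$ near a multiple of $M_n$ and another for $x$ between multiples, with separate proofs. We prove a single formula containing both, by a short argument that uses no large deviation theorem. The formula needs one hypothesis fewer than theirs. It also gives an explicit range of validity between multiples.

## 1. Known results and what is new

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. We assume throughout that
$$\mathbf E\xi=0,\qquad \mathbf E\xi^2=1,\qquad V(t):=\mathbf P(\xi>t)=t^{-\alpha}L(t),$$
where $\alpha>2$ and $L$ is slowly varying, and that
$$M=M_n\gg s_n:=\sqrt{(\alpha-2)n\ln n}.$$
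Put
$$S_n=\sum_{i\le n}\xi_i,\qquad X_i=\xi_i\wedge M,\qquad Y_n=\sum_{i\le n}X_i,\qquad \Pi=nV(M).$$
Limits are as $n\to\infty$ unless stated otherwise. By Chebyshev's inequality, $\Pi\le n/M^2\to0$.

### The uncensored walk

Let $\overline\Phi$ be the standard normal tail, and set
$$H_n(z)=\overline\Phi(z/\sqrt n)+nV(z)\mathbf 1_{\{z>\sqrt n\}}.$$
The following two results are classical.

**(N)** (Nagaev; see [6] and [4, Ch. 4].) For each $c>1$, $\mathbf P(S_n>z)\sim nV(z)$ uniformly in $z\ge cs_n$.

**(R)** (Rozovskii [5, Corollary 7].) $\mathbf P(S_n>z)\sim H_n(z)$ uniformly in $z\in\mathbb R$, provided that
$$\mathbf E(\xi^2;|\xi|>t)=o(1/\ln t),\qquad t\to\infty.\tag{1}$$

### The censored walk

Let $W_0\equiv1$. For $j\ge1$ and $j-1<v<j$, let
$$W_j(v)=\alpha^j\int_{\{t\in(0,1)^j:\ t_1+\dots+t_j>v\}}(t_1\cdots t_j)^{-\alpha-1}\,dt .$$
Chong and Borovkov [1, Theorems 1–3] proved the following.

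**Theorem A.** *Let $c>1$ and $M-cs_n>d_n\gg\sqrt n$. Then $\mathbf P(Y_n>x)\sim nV(x)$ uniformly in $x\in(cs_n,M-d_n)$. Under (1), $\mathbf P(Y_n>x)\sim H_n(x)$ uniformly in $x\in(0,M-d_n)$.*

**Theorem B.** *Assume (1). Fix $k\ge1$ and let $0<\varepsilon_n\to0$. Uniformly in $|x-kM|<\varepsilon_nM$,*
$$\mathbf P(Y_n>x)\sim\frac{\Pi^k}{k!}H_n(x-kM).$$

**Theorem C.** *Fix $k\ge2$. There is a positive sequence $h_n\to0$ such that, uniformly in $x\in((k-1+h_n)M,(k-h_n)M)$,*
$$\mathbf P(Y_n>x)\sim\frac{\Pi^k}{k!}\sum_{j=0}^k\binom kjW_{k-j}(x/M-j).$$

Theorems B and C are the main results, and the proofs in [1] are the only ones I know. Earlier, Chakrabarty [2] treated radially censored, regularly varying random vectors. He obtained limits on the scale $M$, including at the exact multiples $kM$. Kerriou and Mörters [3] treated nonnegative variables truncated at $n$, at non-integer multiples of the threshold. Neither paper covers the window of Theorem B.

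### The new formula

Let $\mu$ be the measure on $(0,1]$ with $\mu((t,1])=t^{-\alpha}$ for $0<t<1$. It has density $\alpha t^{-\alpha-1}$ on $(0,1)$ and a unit atom at $1$. For $k\ge1$, define
$$G_k(v)=\mu^{\otimes k}\{t_1+\dots+t_k>v\}\quad(k-1<v<k),\qquad G_k(v)=1\quad(v\ge k).$$
Since every $t_i\le1$,
$$t_1+\dots+t_k>v\quad\text{implies}\quad \min_i t_i>v-(k-1).\tag{2}$$
So $G_k$ is finite. The only atom of the convolution power $\mu^{*k}$ is a unit atom at $k$. Hence $G_k\ge1$, and $G_k$ is continuous on $(k-1,\infty)$.

**Theorem 1.** *Fix $k\ge1$ and $h\in(0,1)$, and let $0\le\varepsilon_n\to0$. Uniformly in $(k-1+h)M\le x\le(k+\varepsilon_n)M$,*
$$\boxed{\ \mathbf P(Y_n>x)\sim\frac{\Pi^k}{k!}\,G_k(x/M)\,\mathbf P(S_{n-k}>x-kM).\ }$$

Condition (1) is not assumed.

The idea is as follows. Any $k$ censored summands add up to at most $kM$, so the other summands must add up to more than $x-kM$. We condition on this necessary event. Its probability is the last factor in the formula, and we never have to evaluate it. Even under the conditioning, the other summands add up to $o(M)$. Bounded convergence then gives the factor $G_k$, whether or not $x$ is near $kM$.

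Section 2 proves Theorem 1, and Section 3 deduces Theorems A–C. Section 4 is a complement that makes the range in Theorem C explicit. Section 5 compares the proofs and credits the ingredients.

## 2. Proof of Theorem 1

From regular variation we use only two facts: as $t\to\infty$, $V(at)/V(t)\to a^{-\alpha}$ for each $a>0$, and $V(t)=t^{-\alpha+o(1)}$.

**Lemma 2.** *Fix $a,r>0$, and let $m\le n$ with $m\sim n$.*

*(a) For every sufficiently small fixed $\delta>0$, $\ \mathbf P\big(\sum_{i\le m}(\xi_i\wedge\delta M)>aM\big)=o(\Pi^r)$.*

*(b) $\ ((2a)^{-\alpha}+o(1))\,\Pi\le\mathbf P(S_m>aM)=O(\Pi)$.*

*Proof.* (a) Fix $K>\alpha r/a$ and $0<\delta<(\alpha-2)/K$, and put $\lambda=K(\ln M)/M$. The polynomial $1+y+y^2$ is positive, and is at least $e^y$ for $y\le1$. Hence
$$e^{\lambda(\xi\wedge\delta M)}\le1+\lambda\xi+\lambda^2\xi^2+M^{K\delta}\mathbf 1_{\{\xi>1/\lambda\}}.$$
By Markov's inequality, the probability in (a) is at most
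$$M^{-aK}\exp\big(n\lambda^2+nM^{K\delta}V(1/\lambda)\big).$$
We have $n\ln M=o(M^2)$, as one sees by considering $M\le n$ and $M>n$ separately. So $n\lambda^2=o(\ln M)$. Also $nM^{K\delta}V(1/\lambda)\le M^{2+K\delta-\alpha+o(1)}\to0$. The bound is therefore $M^{-aK+o(1)}$, whereas $\Pi^r\ge V(M)^r=M^{-\alpha r+o(1)}$.

(b) By (a) with $r=1$, $\mathbf P(S_m>aM)\le nV(\delta M)+o(\Pi)=O(\Pi)$. For the lower bound, require exactly one summand to exceed $2aM$:
$$\mathbf P(S_m>aM)\ge mV(2aM)\,\mathbf P\Big(S_{m-1}>-aM,\ \max_{i<m}\xi_i\le2aM\Big).$$
The last probability is at least $1-n/(aM)^2-nV(2aM)$, which tends to $1$. ∎

*Proof of Theorem 1.* By passing to subsequences, it suffices to treat $x=x_n$ with $x/M\to u\in(k-1,k]$. Put
$$T=X_1+\dots+X_k,\qquad S=\xi_{k+1}+\dots+\xi_n,\qquad B=\{S>x-kM\}.$$
As $G_k$ is continuous, we must show that $\mathbf P(Y_n>x)\sim\Pi^kG_k(u)\mathbf P(B)/k!$.

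**Step 1: given $B$, $S/M\to0$ in probability.** For each $a>0$ we eventually have $x-kM\le aM$. So Lemma 2(b) gives $\liminf\mathbf P(B)/\Pi\ge(2a)^{-\alpha}$. Letting $a\downarrow0$, we get
$$\Pi=o(\mathbf P(B)).\tag{3}$$
Hence, for fixed $\eta>0$, Lemma 2(b) gives
$$\mathbf P(S>\eta M\mid B)\le O(\Pi)/\mathbf P(B)\to0.$$
Conditioning $S$ to exceed a level makes it stochastically larger, so also
$$\mathbf P(S<-\eta M\mid B)\le\mathbf P(S<-\eta M)\le n/(\eta M)^2\to0.$$

**Step 2: exactly $k$ summands are large.** Fix $a\in(0,u-k+1)$. Then fix $\delta\in(0,a)$ so that Lemma 2(a) holds with $r=k+1$. Let $N$ be the number of $i\le n$ with $\xi_i>\delta M$.

If $N<k$, then $Y_n\le(k-1)M+\sum_{i\le n}(\xi_i\wedge\delta M)$. Since eventually $x>(k-1+a)M$, this gives $\mathbf P(Y_n>x,N<k)=o(\Pi^{k+1})$. A union bound gives $\mathbf P(N>k)\le(nV(\delta M))^{k+1}=O(\Pi^{k+1})$.

Let $A=\{\xi_1,\dots,\xi_k>\delta M\}$. By symmetry, and because $\delta<1$,
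$$\mathbf P(Y_n>x,N=k)=\binom nk\mathbf P\Big(T+S>x,\ A,\ \max_{k<i\le n}\xi_i\le\delta M\Big).$$
Dropping the condition on the maximum adds at most $(nV(\delta M))^{k+1}$. Thus
$$\mathbf P(Y_n>x)=\binom nk\mathbf P(T+S>x,\ A)+O(\Pi^{k+1}).\tag{4}$$

**Step 3: bounded convergence.** Let $\mu_n$ be the law of $X_1/M$, restricted to $(\delta,1]$ and divided by $V(M)$. Put
$$g_n(v)=\mu_n^{*k}((v,\infty))=\frac{\mathbf P(T>vM,\ A)}{V(M)^k},\qquad U=\frac{x-S}M .$$
The function $g_n$ vanishes on $[k,\infty)$, and $\{U<k\}=B$. So, by independence,
$$\mathbf P(T+S>x,\ A)=V(M)^k\,\mathbf P(B)\,\mathbf E[g_n(U)\mid B].\tag{5}$$

For $\delta\le t<1$ we have $\mu_n((t,1])=V(tM)/V(M)\to t^{-\alpha}$. So the finite measures $\mu_n$ converge weakly to $\mu|_{(\delta,1]}$, and their $k$th convolution powers converge as well. Hence the $g_n$ are uniformly bounded and, by (2), $g_n\to G_k$ pointwise on $J=[k-1+\delta,k)$.

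This convergence is uniform on $J$. Indeed, $g_n\ge\mu_n(\{1\})^k\ge1$ on $J$, so $g_n|_J$ stays monotone when extended to the endpoint $k$ by the value $1=G_k(k)$. Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly.

Given $B$, we have $U<k$, and $U\to u>k-1+\delta$ in probability by Step 1. So $U\in J$ with conditional probability tending to $1$, and bounded convergence gives $\mathbf E[g_n(U)\mid B]\to G_k(u)$. Now (4) and (5) yield
$$\mathbf P(Y_n>x)=\frac{\Pi^k}{k!}\,\mathbf P(B)\,\big(G_k(u)+o(1)\big)+O(\Pi^{k+1}).$$
The last term is negligible by (3). ∎

## 3. Theorems A–C

As in [1], we quote (N) and (R). We use them only to write the tail of the uncensored walk explicitly.

**Proof of Theorem C.** Expand $\mu^{\otimes k}$ according to which coordinates sit at the atom $1$. This gives
$$G_k(v)=\sum_{j=0}^k\binom kjW_{k-j}(v-j),\qquad k-1<v<k.$$
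For fixed $h>0$ and $x\le(k-h)M$, we have $\mathbf P(S_{n-k}>x-kM)\ge1-n/(hM)^2\to1$. So Theorem 1 gives the claim with any fixed $h\in(0,1/2)$ in place of $h_n$.

Choose $n_3<n_4<\cdots$ so that the relative error for $h=1/i$ is at most $1/i$ whenever $n\ge n_i$. Set $h_n=1/i$ for $n_i\le n<n_{i+1}$. This sequence works, and so does every larger one. ∎

**Proof of Theorem B.** In this range $G_k(x/M)\to1$ uniformly. So Theorem 1 and (R) give the claim with $H_m$ in place of $H_n$, where $m=n-k$. It remains to check that $H_m(z)\sim H_n(z)$ uniformly in $z$.

For $z\le\sqrt n$, we have $H_n(z)\ge\overline\Phi(1)$. Also $H_m-H_n\to0$ uniformly there, because $m\sim n$ and $mV(\sqrt m)\to0$.

For $z>\sqrt n$, the terms $mV(z)$ and $nV(z)$ are equivalent, so only the normal terms need attention. If $z>n^{2/3}$, both are at most $e^{-\sqrt z/2}=o(V(z))$. If $\sqrt n<z\le n^{2/3}$, the Mills ratio bound $-(\ln\overline\Phi)'(t)\le t+1/t\le2t$ for $t\ge1$ gives
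$$0\le\ln\frac{\overline\Phi(z/\sqrt n)}{\overline\Phi(z/\sqrt m)}\le\frac{z^2}m-\frac{z^2}n\le\frac{kn^{1/3}}m\to0.\qquad∎$$

**Proof of Theorem A.** We repeat the short argument of [1]. Let $x\le M-d_n$. If $Y_n\le x<S_n$, then either at least two of the $\xi_i$ exceed $M$, or exactly one does and the others sum to at most $-d_n$. Hence
$$0\le\mathbf P(S_n>x)-\mathbf P(Y_n>x)\le\Pi^2+\Pi\,n/d_n^2=o(\Pi).$$
By Lemma 2(b), $\mathbf P(S_n>x)\ge\mathbf P(S_n>M)\ge(2^{-\alpha}+o(1))\Pi$. So $\mathbf P(Y_n>x)\sim\mathbf P(S_n>x)$ uniformly in $x\le M-d_n$. Now apply (N) and (R). ∎

## 4. Complement: an explicit range between multiples

Chong and Borovkov also show that the formulas of Theorems B and C merge where their ranges overlap [1, Remark 3]. Just below a multiple of $M$, this is built into Theorem 1. The next result covers the region just above a multiple, and removes the unspecified sequence $h_n$.

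**Corollary 3.** *Fix $k\ge2$ and $c>1$, and let $d_n\gg\sqrt n$. Uniformly in $cs_n\le z\le M-d_n$,*
$$\mathbf P\big(Y_n>(k-1)M+z\big)\sim\frac{\Pi^k}{k!}\,G_k\Big(k-1+\frac zM\Big)\frac{L(z)}{L(M)}.$$

*Proof.* We first show that
$$G_k(k-1+t)\sim kt^{-\alpha},\qquad t\downarrow0.\tag{6}$$
If $t_1+\dots+t_k>k-1+t$, then at most one coordinate is $\le1/2$. The points with no such coordinate have mass at most $2^{\alpha k}$. If that coordinate is $t_k$, the constraint reads $t_k>t+D$, where $D=\sum_{i<k}(1-t_i)$. Since $\mu((s,1/2])=s^{-\alpha}+O(1)$ uniformly in $s>0$, symmetry and dominated convergence give
$$t^\alpha G_k(k-1+t)=O(t^\alpha)+k\int_{(1/2,1]^{k-1}}\Big(\frac t{t+D}\Big)^{\alpha}d\mu^{\otimes(k-1)}\ \longrightarrow\ k\,\mu^{\otimes(k-1)}\{D=0\}=k.$$

To prove the corollary, we may assume that $z/M\to\tau\in[0,1]$.

If $\tau>0$, then $L(z)\sim L(M)$ and $\mathbf P(S_{n-k}>z-M)\ge1-n/d_n^2\to1$. So Theorem 1 gives the claim.

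If $\tau=0$, apply Theorem 1 with $k-1$ in place of $k$, and then (N):
$$\mathbf P\big(Y_n>(k-1)M+z\big)\sim\frac{\Pi^{k-1}}{(k-1)!}\,nV(z)=\frac{\Pi^k}{k!}\,k\Big(\frac zM\Big)^{-\alpha}\frac{L(z)}{L(M)}.$$
By (6), this is the claim. ∎

For example, if $V(t)\sim Ct^{-\alpha}$ with $C>0$, the formula of Theorem C holds on the whole interval
$$(k-1)M+cs_n\le x\le kM-d_n.$$
The proof in [1] requires margins $h_nM\gg M(\ln n)^{-1/(\alpha k)}$ at both ends.

## 5. Comparison and credit

In [1], the proof of Theorem B splits the main term into three probabilities. They are estimated in three different ways, using (N), (R) and an auxiliary sequence subject to three growth conditions. The proof of Theorem C starts again with a vanishing cutoff $h_nM$, subject to several further conditions. It repeats the error estimates and then splits the main term by the number of censored summands. Both proofs import a large deviation bound for truncated sums [4, Corollary 4.1.3].

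Section 2 replaces both arguments with one. It uses a single fixed cutoff $\delta M$ and no auxiliary sequences, and it does not split the main term. The only bound for truncated sums that it needs is Lemma 2(a), which is proved in full.

Several ingredients are standard or borrowed. Counting the large summands, as in Step 2, is classical and is used in [1–3]. Lemma 2(a) is a crude inequality of Fuk–Nagaev type [7], proved by the usual exponential method. The weak convergence to convolution powers of $\mu$ appears in Chakrabarty [2, Section 2], and $\mu$ also appears in [3]. The new ingredient is the conditioning on $B$ in Steps 1 and 3. It makes the boundary case $u=k$ follow from the same weak limit as the interior case $u<k$.
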